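# Linear and non linear stability of kinetic plasma sheaths without smallness of the equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stationary sheaths of the ionic Vlasov–Poisson system on an interval with an absorbing wall. For Boltzmann electrons and a wall potential of at most six electron temperatures, we prove that the kinetic Bohm criterion implies linear and non linear exponential stability in $L^1$. The result holds for every Debye length and every shape of the injected distribution, with no condition on the support of the perturbation. This range of potentials contains the zero-current potential of every atomic ion. For general electron laws we give two further stability conditions, and we show by an example that the Bohm criterion alone is not sufficient.

## 1. Introduction

A plasma is separated from an absorbing wall by a thin, positively charged layer called the sheath. We study its stability in the model of [1]. The ion density $f(t,x,v)$ on $Q=(0,1)\times\mathbb R$ and the potential $\phi(t,x)$ solve

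$$\partial_tf+v\partial_xf-\partial_x\phi\,\partial_vf=0,\qquad -\lambda^2\partial_{xx}\phi=\int_{\mathbb R}f\,dv-n_e(\phi),\tag{1.1}$$

$$f(t,0,v)=\mu(v)\ \ (v>0),\qquad f(t,1,v)=0\ \ (v<0),\qquad \phi(t,0)=0,\quad \phi(t,1)=\phi_b<0.\tag{1.2}$$

Here $\lambda>0$ is the Debye length, and the electron law satisfies

$$n_e\in\mathscr C^1(\mathbb R),\qquad n_e>0,\qquad n_e'>0.\tag{1.3}$$

The main example is the Boltzmann law $n_e(\phi)=n_0e^\phi$. The injected distribution $\mu\in\mathscr C^1_c([0,\infty))$ is non negative and satisfies neutrality and the kinetic Bohm criterion:

$$\int_0^\infty\mu\,dv=n_e(0),\qquad B:=\int_0^\infty\frac{\mu(v)}{v^2}\,dv<n_e'(0).\tag{1.4}$$

Stationary sheaths were constructed in [1, 2] on an interval and in [11] on a half-line. Wellposedness of a related two-species model is proved in [3].

The closest stability result is due to Badsi [1, Theorem 4.1]. He proves exponential decay when $\operatorname{supp}\mu\subset(r,\infty)$, with $r$ large in terms of $\phi_b$, and $\|\mu'\|_{L^1}<\varepsilon_\infty<\lambda^2r/4$. The perturbation must be carried by fast particles, and existence of the solution is assumed. These hypotheses give $B\le\|\mu'\|_{L^1}/(2r)<\lambda^2/8$. For a given $\mu$, they therefore exclude the regime $\lambda\ll1$ in which the sheath is thin.

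On the half-line, Suzuki, Takayama and Zhang [12] prove stability for a small wall potential and a truncated Maxwellian that is cold enough or fast enough. Kim [8] treats inflow problems in a strong external gravity. A flow through a bounded plasma can also be destabilized by the boundaries [9, 10].

In this work we show that for Boltzmann electrons and $|\phi_b|\le6$, nothing beyond (1.4) is needed (Theorems 3.1 and 4.1). We do not know whether the bound on $|\phi_b|$ can be removed. Some condition on the electron law is necessary (Theorem 3.2).

As in [1, 6], we use the fact that all characteristics leave $Q$ in bounded time. Here this reduces stability to locating the zeros of an Evans function. We then view the ions as a continuum of cold beams and use $x$ as the evolution variable. The electrons and the beams form a vector in a complex Lorentz space, and the Bohm criterion says that the vector coupling them is timelike. After a Liouville transformation, this yields an invariant cone up to the point where the potential has dropped by $3/2$. An integral inequality covers the rest of the sheath.

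Section 2 describes the equilibrium. Section 3 treats the linearized system and the unstable example. Section 4 proves wellposedness and non linear stability.

## 2. The stationary sheath

**Definition 2.1.** Assume (1.3) and (1.4). A *sheath* is a stationary solution $(f^\infty,\phi^\infty)$ of (1.1)–(1.2) such that $\phi^\infty\in\mathscr C^2[0,1]$ is concave, $\partial_x\phi^\infty(0)<0$, and

$$f^\infty=\mathbf 1_{D^+}\,\mu\big(\sqrt{v^2+2\phi^\infty(x)}\big),\qquad D^+=\big\{v>\sqrt{-2\phi^\infty(x)}\big\}.$$

By [1, Theorem 2.2], if $s\mapsto e^{-s}n_e(s)$ is concave on $\mathbb R^-$, there is a unique sheath for every $\lambda>0$ and $\phi_b<0$. This covers the Boltzmann law.

In all proofs we divide $x$ and $t$ by $\lambda$. The Debye length becomes $1$, and $Q=(0,L)\times\mathbb R$ with $L=1/\lambda$. For the Boltzmann law we first divide $f$, $n_e$ and $\lambda^2$ by $n_0$, so that $n_0=1$. We set

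$$\psi=-\phi^\infty,\qquad E=\psi'\ge E_0:=E(0)>0,\qquad \varrho=E',\qquad N=n_e'(\phi^\infty).$$

An ion injected with velocity $w$ has velocity $v_w(x)=\sqrt{w^2+2\psi(x)}$. With the flux measure $dj=w\mu(w)\,dw$, define

$$n_i=\int\frac{dj}{v_w},\qquad b=\int\frac{dj}{v_w^3}\le B.$$

Since $\psi$ is increasing, these quantities may also be viewed as functions of $\psi$. Then $b$ is decreasing, and

$$\varrho=n_i-n_e(-\psi),\qquad \frac{d\varrho}{d\psi}=N-b,\qquad E^2=E_0^2+2S,\quad S:=\int_0^\psi\varrho.\tag{2.1}$$

**Lemma 2.2 (Bounds on the Boltzmann sheath).** *Let $n_e(\phi)=e^\phi$, so that $N=e^{-\psi}$.*

a) *For $\psi>0$ we have $\varrho\ge(1+2\psi)^{-1/2}-e^{-\psi}>0$ and $S\ge\sqrt{1+2\psi}-2+e^{-\psi}$.*

b) *We have $b\le(1+2\psi)^{-3/2}$ for $\psi\le1$, and $b\le1/(3\sqrt3\,\psi)$ for $\psi\ge1$.*

c) *For $\psi\le3/2$ we have $b/N\le(1+e^{-\psi})/2$, the function $\varrho$ is non decreasing, and $S\le\psi\varrho$. Moreover $b/N\le0.6$ on $[1/2,1]$ and $b/N\le0.58$ on $[1,3/2]$.*

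*Proof.* Under the probability measure $\mu(w)\,dw$, the variable $y=w^{-2}$ has mean $B<1$. The density $n_i$ is the mean of the convex decreasing function $(1+2\psi y)^{-1/2}$. Jensen's inequality gives a).

Similarly, $b$ is the mean of $\zeta(y)=y(1+2\psi y)^{-3/2}$, and $\zeta'(y)=(1-\psi y)(1+2\psi y)^{-5/2}$. Thus $\zeta(\min(y,1/\psi))$ is a concave non decreasing majorant of $\zeta$. Jensen's inequality gives $b\le\zeta(\min(1,1/\psi))$, which is b).

On $[0,1]$ we have $e^\psi\le1+2\psi$, so $b/N\le e^{-\psi/2}\le(1+e^{-\psi})/2$. On $[1,3/2]$,

$$\frac bN\le\frac{2e^{3/2}}{9\sqrt3}<0.58<\frac{1+e^{-3/2}}2.$$

In particular $b\le N$, which gives the claims on $\varrho$ and $S$. Finally, the convex function $e^\psi(1+2\psi)^{-3/2}$ is below $0.6$ at $\psi=1/2$ and at $\psi=1$. ∎

## 3. Linear stability

The linearized system **(LVP)** for the fluctuation $(h,U)$ is

$$\partial_th+v\partial_xh-\partial_x\phi^\infty\,\partial_vh=\partial_xU\,\partial_vf^\infty,\qquad -\lambda^2\partial_{xx}U+n_e'(\phi^\infty)U=\int h\,dv,$$

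with zero incoming data for $h$, zero Dirichlet data for $U$, and $h(0)=h_0$. Solutions are understood in the mild sense, that is, integrated along characteristics.

**Theorem 3.1 (Linear stability).** *Consider a sheath satisfying one of the following conditions:*

- **(A)** $n_e(\phi)=n_0e^\phi$ *and* $|\phi_b|\le6$;
- **(B)** $B<\min_{[\phi_b,0]}n_e'$;
- **(C)** $B<\sqrt{12}\,\lambda^2$.

*Then there are $C,\kappa>0$ such that, for every $h_0\in L^1(Q)$, the solution of* **(LVP)** *satisfies*

$$\|h(t)\|_{L^1(Q)}+\|\partial_xU(t)\|_{L^\infty}\le Ce^{-\kappa t}\|h_0\|_{L^1(Q)},\qquad t\ge0.\tag{3.1}$$

**Theorem 3.2 (An unstable sheath).** *There are $n_e$, $\mu$, $\lambda$, $\phi_b$ satisfying (1.3) and (1.4), and a corresponding sheath, for which* **(LVP)** *has an exponentially growing solution.*

**Remark 3.3.**

- Conditions (A) and (B) do not involve $\lambda$. No Penrose condition is required: $\mu$ may consist of several narrow beams. The constants $C,\kappa$ depend on the sheath.
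- For Boltzmann electrons, the wall potential giving zero net current is determined by $\int v\mu\,dv=n_0e^{\phi_b}\sqrt{m_i/(2\pi m_e)}$. By (1.4) and Jensen's inequality, the left side exceeds $n_0$. Hence $|\phi_b|<\frac12\log\frac{m_i}{2\pi m_e}$, and (A) holds for a wall held at this potential whenever $m_i/m_e\le10^6$.
- For any $n_e$ and $\mu$, condition (B) holds when $|\phi_b|$ is below a threshold independent of $\lambda$. By Theorem 3.2, the minimum in (B) cannot be replaced by $n_e'(0)$. We do not claim that the law in Theorem 3.2 satisfies the concavity assumption of [1].
- Condition (C) allows every $\phi_b$, and it covers all the equilibria of [1, Theorem 4.1].

### 3.1. The transport and elliptic operators

Call a field $W(t,x)$ *admissible* if it is continuous, and Lipschitz in $x$ locally uniformly in $t$. Fields are extended by constants outside $[0,L]$.

Let $\mathcal T_W(t,t')$ denote transport from time $t'$ to time $t$ along $\ddot X=E(X)-W(t,X)$, where particles leaving $(0,L)$ are removed. This is a contraction on $L^1(Q)$. For $W=0$ it is a strongly continuous semigroup $\mathcal T(t-t')$.

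If $\|W\|_\infty\le E_0/2$, then $X(t)+X(t')-2X(\frac{t+t'}2)\ge E_0(t-t')^2/8$. Consequently,

$$\mathcal T_W(t,t')=0\quad\text{for }t-t'\ge T_*:=4\sqrt{L/E_0}.\tag{3.2}$$

Let $\mathcal W$ be the space of mean-zero functions in $W^{1,1}(0,L)$, with norm $\|W'\|_{L^1}\ge\|W\|_\infty$. For $h\in L^1(Q)$, let $\mathcal Eh=U'$, where $U$ solves the linearized Poisson problem. Define $\mathcal E_{nl}(h)$ in the same way from

$$-U''+n_e(\phi^\infty+U)-n_e(\phi^\infty)=\int h\,dv,\qquad U(0)=U(L)=0.$$

By [1, Sections 3.2 and 4.2], both problems have a unique solution in $W^{2,1}$, and

$$\|\mathcal Eh\|_{\mathcal W}\le2\|h\|_{L^1},\qquad \|\mathcal E_{nl}(h)\|_{\mathcal W}\le2\|h\|_{L^1}.\tag{3.3}$$

Since $B<\infty$, we have $\mu(0)=0$. The operator $\mathcal JW=W\partial_vf^\infty$ satisfies $\|\mathcal JW\|_{L^1(Q)}=\|\mu'\|_{L^1}\|W\|_{L^1}$. It is therefore compact from $\mathcal W$ to $L^1(Q)$.

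By bounded perturbation, **(LVP)** defines a semigroup

$$\mathcal G(t)=\mathcal T(t)+\int_0^t\mathcal T(t-t')\,\mathcal J\mathcal E\,\mathcal G(t')\,dt'.$$

The integral is a compact operator, so $\mathcal G(T_*)$ is compact by (3.2). Its non zero spectrum consists of eigenvalues. By the spectral mapping theorem for the point spectrum [5, Chapter IV], each of them equals $e^{sT_*}$ for an eigenvalue $s$ of the generator. Hence (3.1) holds if and only if the generator has no eigenvalue with $\operatorname{Re}s\ge0$.

### 3.2. The Evans function

For $s\in\mathbb C$, consider the initial value problem

$$\begin{aligned}&U'=W,&&\eta'=NU,\\&u_w'+\frac s{v_w}u_w=W,\qquad&&\tau_w'+\frac s{v_w}\tau_w=\frac{u_w}{v_w^3},\qquad W=\eta-\int\tau_w\,dj,\end{aligned}\tag{3.4}$$

with $\eta(0)=1$ and $U(0)=u_w(0)=\tau_w(0)=0$. The equations for $u_w$ and $\tau_w$ are the classical small-signal equations for the energy loss and the time delay of a cold beam. Set

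$$T_w(y,x)=\int_y^x\frac{dz}{v_w},\qquad g_w(y,x)=\int_y^x\frac{dz}{v_w^3},\qquad K_s(x,y)=\int e^{-sT_w}g_w\,dj.$$

Then $u_w(x)=\int_0^xe^{-sT_w}W(y)\,dy$ and $\tau_w(x)=\int_0^xe^{-sT_w}g_wW(y)\,dy$. So (3.4) is the Volterra equation

$$W(x)=1+\int_0^x\Big(\int_y^xN-K_s(x,y)\Big)W(y)\,dy.\tag{3.5}$$

Because $E\ge E_0$, the times $T_w$ are bounded uniformly in $w$. Thus (3.5) has a unique solution, which is continuous in $(x,s)$ and entire in $s$. We write $U(x,s)$ for the corresponding function $U$.

**Lemma 3.4.** *The eigenvalues of the generator of $\mathcal G$ are exactly the zeros of $U(L,\cdot)$.*

*Proof.* The eigenvalue equation is $h=\int_0^{T_*}e^{-st}\mathcal T(t)\mathcal JW\,dt$ with $W=\mathcal Eh$. The first identity says that $h=0$ outside $D^+$ and

$$h(x,v_w(x))=\frac{\mu'(w)}w\,u_w(x).$$

It follows that $\int_0^x\!\int h\,dv\,dz=\int\mu'(w)\,\Xi(w)\,dw$, where

$$\Xi(w)=\int_0^x\frac{u_w}{v_w}\,dz=\int_0^xW(y)\int_0^{T_w(y,x)}e^{-st}\,dt\,dy.$$

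Since $\partial_wT_w=-wg_w$, we have $\partial_w\Xi=-w\tau_w(x)$. Integration by parts gives $\int_0^x\!\int h\,dv\,dz=\int\tau_w(x)\,dj$.

The condition $W=\mathcal Eh$ is therefore (3.4) with $\eta(0)=W(0)$, together with $U(L)=0$. If $W(0)=0$, uniqueness for the Volterra equation gives $W=0$ and $h=0$. Otherwise we normalize $W(0)=1$. ∎

**Lemma 3.5 (Reduction to the imaginary axis).** *If $U(x,i\omega)\ne0$ for all $x\in(0,L]$ and $\omega\in\mathbb R$, then (3.1) holds.*

*Proof.* For $\operatorname{Re}s\ge0$ we have $|K_s(x,y)|\le B(x-y)$, so $|W-1|\le Cx^2$ uniformly in $s$. Hence $U(x_0,\cdot)$ has no zero in this half-plane for some small $x_0>0$.

For $0<y<x$, the change of variable $w\mapsto T_w(y,x)$ shows that $K_s(x,y)$ is the Laplace transform of an integrable function. It tends to $0$ as $|s|\to\infty$ with $\operatorname{Re}s\ge0$.

By dominated convergence and Grönwall's lemma, $W$ then converges in $L^1(0,L)$ to the solution of (3.5) without $K_s$. That solution is at least $1$. So the zeros of $U(x,\cdot)$ in the half-plane lie in a bounded set independent of $x\in[x_0,L]$.

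No zero lies on the imaginary axis. By the argument principle their number is independent of $x$, and so it is zero. We conclude with Lemma 3.4 and Section 3.1. ∎

In Sections 3.3–3.6 we fix $s=i\omega$ and use the quantities

$$P=2\operatorname{Re}(U\bar\eta),\qquad \theta=\int|\tau_w|\,dj,\qquad m=\int_0^x|W|.$$

It suffices to prove that $P>0$ on $(0,L]$. We have $P(0)=0$ and $P'(0)=2$. From (3.4) and $|\eta-W|\le\theta$,

$$(|\eta|^2)'=NP,\qquad P'\ge2N|U|^2+|W|^2+|\eta|^2-\theta^2.\tag{3.6}$$

Also $|u_w|\le m$, so for $x\ge x_1$,

$$\theta(x)\le\theta(x_1)+\int_{x_1}^xb\,m.\tag{3.7}$$

### 3.3. A lemma in Lorentz geometry

Write elements of $\mathbb C\oplus L^2(dj)$ as $X=(X_0,X_w)$, and set

$$[X,Z]=X_0\bar Z_0-\int X_w\bar Z_w\,dj.$$

A vector is *timelike* if $[X,X]>0$. By the Cauchy–Schwarz inequality, any $Z\neq0$ orthogonal to a timelike vector has $[Z,Z]<0$.

The next lemma is in the spirit of the theory of plus-operators [4]. For $A=[\,\cdot\,,\mathbf n]\mathbf n$ it is the classical bound on Cartan's angular invariant [7].

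**Lemma 3.6.** *Let $A$ be bounded, with $[AX,Z]=[X,AZ]$ for all $X,Z$. Assume that there are $\Lambda\ge0$ and a timelike vector $\mathbf m$ such that*

i) *$[AX,X]\ge\Lambda[X,X]$ for all timelike $X$;*

ii) *$[AZ,Z]\le-\Lambda[Z,Z]$ whenever $[Z,\mathbf m]=0$.*

*If $Y,F$ are timelike and $[Y,F]$ is real and positive, then $\operatorname{Re}[AY,F]\ge0$.*

*Proof.* Normalize $[Y,Y]=[F,F]=1$ and let $\beta=[Y,F]$. By i), we may assume $Y\ne F$. Since $\beta$ is real, $Y-F$ is orthogonal to the timelike vector $Y+F$. Hence $\beta>1$. The orthogonal vectors

$$X=\frac{Y+F}{\sqrt{2\beta+2}},\qquad Z=\frac{Y-F}{\sqrt{2\beta-2}}$$

satisfy $[X,X]=1$ and $[Z,Z]=-1$, and

$$4\operatorname{Re}[AY,F]=4[AX,X]+(2\beta-2)\big([AX,X]-[AZ,Z]\big).$$

The last factor is the trace of the compression of $A$ to the complex plane spanned by $X$ and $Z$. It can be computed in any orthonormal basis of this plane.

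The plane contains a vector $Z'$ orthogonal to $\mathbf m$, which we normalize by $[Z',Z']=-1$. Complete it with an orthogonal vector $X'$ such that $[X',X']=1$. The trace equals $[AX',X']-[AZ',Z']\ge\Lambda-\Lambda=0$. ∎

### 3.4. The invariant cone

Let $D=\partial_x+\operatorname{diag}(0,i\omega/v_w)$. Then $[X,Z]'=[DX,Z]+[X,DZ]$. Away from $x=0$, all the multiplication operators below are bounded, since $v_w^2\ge2E_0x$.

**Proposition 3.7.** *Under (B), we have $\theta\le|\eta|$ on $[0,L]$.*

*Proof.* Let $N_*=\min N$, and define

$$Y=(N_*^{-1/2}\eta,\ w^{3/2}\tau_w),\qquad F=(N_*^{1/2}U,\ w^{-3/2}u_w),\qquad \mathbf n=(N_*^{1/2},\ w^{-3/2}).$$

We have $[\mathbf n,\mathbf n]=N_*-B>0$ and $W=[Y,\mathbf n]$. System (3.4) becomes

$$DY=\Gamma F,\qquad DF=AY,\qquad \Gamma=\operatorname{diag}\Big(\frac N{N_*},\frac{w^3}{v_w^3}\Big),\quad A=[\,\cdot\,,\mathbf n]\mathbf n.$$

Lemma 3.6 applies with $\Lambda=0$ to $\Gamma$ (take $\mathbf m=(1,0)$) and to $A$ (take $\mathbf m=\mathbf n$). Moreover,

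$$[Y,Y]'=2\operatorname{Re}[\Gamma F,Y],\qquad [Y,F]'=[\Gamma F,F]+|W|^2,\qquad [F,F]'=2\operatorname{Re}[AY,F].$$

As $x\to0$, dominated convergence gives $Y\to(N_*^{-1/2},0)$ and $F/x\to\mathbf n$. So $[Y,F]$ is real, and the three brackets are positive for small $x>0$. They are non decreasing as long as they are positive, hence they remain positive. Finally,

$$\theta^2\le B\int w^3|\tau_w|^2dj\le\frac B{N_*}|\eta|^2.\qquad∎$$

For the Boltzmann law, $N$ quickly falls below $B$, so the weights must vary with $x$.

**Proposition 3.8.** *Let $n_e(\phi)=e^\phi$. Then $\theta^2\le(b/N)|\eta|^2$ wherever $\psi\le3/2$.*

*Proof.* We write $v$ for $v_w$.

*Step 1: The Liouville transformation.* Set

$$Y=(e^{\psi/2}\eta,\ v^{3/2}\tau_w),\qquad \mathbf n=(e^{-\psi/2},\ v^{-3/2}),$$

$$F=DY=\Big(e^{-\psi/2}U+\frac E2Y_0,\ \ v^{-3/2}u_w+\frac{3E}{2v^2}Y_w\Big).$$

Again $W=[Y,\mathbf n]$. If $q$ denotes the weight $e^{\psi/2}$ or $v^{3/2}$, the corresponding component of $DF$ is $W/q+(q''/q)Y$. By (2.1),

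$$\frac{(e^{\psi/2})''}{e^{\psi/2}}=\frac\varrho2+\frac{E^2}4,\qquad \frac{(v^{3/2})''}{v^{3/2}}=\frac{3\varrho}{2v^2}-\frac{3E^2}{4v^4}=V_w-\Omega_w,$$

where

$$V_w=\frac3{2v^2}\Big(\varrho-\frac S{v^2}\Big),\qquad \Omega_w=\frac{3E_0^2}{4v^4}.$$

Lemma 2.2 c) gives $0\le V_w\le3\varrho/(2v^2)$. The function $\Omega_w$ is positive and decreasing in $x$. We obtain

$$DF=AY-(0,\Omega_wY_w),\qquad A=A_1+A_2,$$

$$A_1=[\,\cdot\,,\mathbf n]\mathbf n+\operatorname{diag}(\varrho/2,V_w),\qquad A_2=\operatorname{diag}(E^2/4,0).$$

Lemma 3.6 applies to $A_2$ with $\Lambda=0$ and $\mathbf m=(1,0)$. We claim that for $x>0$ it applies to $A_1$ with

$$\mathbf m=\mathbf n,\qquad \Lambda=\frac\varrho2\coth\frac\psi2\ge\frac\varrho\psi.$$

Note that $[\mathbf n,\mathbf n]=N-b>0$.

*Step 2: Condition i).* Neutrality and the stationary Poisson equation give

$$1-e^{-\psi}=\varrho+\int\Big(\frac1w-\frac1v\Big)dj.$$

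Apply the Cauchy–Schwarz inequality with these weights to the identity $e^{-\psi/2}X_0=[X,\mathbf n]+\int v^{-3/2}X_w\,dj$. This yields

$$\frac{|X_0|^2}{e^\psi-1}\le\frac{|[X,\mathbf n]|^2}\varrho+\int\frac w{v^2(v-w)}|X_w|^2\,dj.$$

Since $v^2-w^2=2\psi$,

$$\frac w{v^2(v-w)}+\frac3{2v^2}=\frac{4v^2-(v-w)^2}{4\psi v^2}\le\frac1\psi.$$

Therefore

$$[A_1X,X]\ge\varrho\Big(\frac1{e^\psi-1}+\frac12\Big)|X_0|^2-\frac\varrho\psi\int|X_w|^2dj\ge\Lambda[X,X].$$

*Step 3: Condition ii).* If $[Z,\mathbf n]=0$, then $N|Z_0|^2\le b\int|Z_w|^2dj$. By Lemma 2.2 c),

$$-[Z,Z]\ge\Big(\frac Nb-1\Big)|Z_0|^2\ge\tanh(\psi/2)\,|Z_0|^2.$$

As $V_w\ge0$, it follows that $[A_1Z,Z]\le\frac\varrho2|Z_0|^2\le-\Lambda[Z,Z]$. The claim is proved.

*Step 4: Invariance.* Let $a=[F,F]-\int\Omega_w|Y_w|^2dj$. We compute

$$\begin{aligned}[Y,Y]'&=2\operatorname{Re}[Y,F],\\ [Y,F]'&=[F,F]+[AY,Y]+\int\Omega_w|Y_w|^2dj,\\ a'&=2\operatorname{Re}[AY,F]-\int\Omega_w'|Y_w|^2dj.\end{aligned}$$

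To find the limits at $x=0$, note that $|u_w|\le Cx\le Cv^2$. Hence

$$|\tau_w|\le C\int_0^x\frac{dy}{v_w}\le C(v-w)\le\frac{Cx}v.$$

Both $v^{-2}|Y_w|$ and $v^{-3/2}|u_w|$ are thus bounded by $Cxv^{-3/2}$, which tends to $0$ in $L^2(dj)$. So $[Y,Y]$, $[Y,F]$ and $a$ tend to $1$, $E_0/2$ and $E_0^2/4$ respectively.

In particular $[Y,F]$ is real, since its derivative is real. As long as the three quantities are positive, $Y$ and $F$ are timelike, and Lemma 3.6 shows that the three derivatives are non negative. They therefore stay positive while $\psi\le3/2$. We conclude that

$$\theta^2\le b\int v^3|\tau_w|^2dj\le b\,e^\psi|\eta|^2.\qquad∎$$

### 3.5. An integral inequality near the wall

**Lemma 3.9.** *Let $0\le x_1<L\le x_1+\ell$. Assume that $P>0$ on $(0,x_1]$ and that, for some $\alpha,\gamma\ge0$,*

$$\theta(x_1)^2\le\alpha|\eta(x_1)|^2,\qquad m(x_1)^2\le\gamma P(x_1).$$

*Let $H\in\mathscr C^1[0,\ell]$ satisfy $H(0)=0$ and $H'(z)\ge b(x_1+z)$ for $0\le z\le L-x_1$. If*

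$$\Theta:=\alpha+(\gamma+\ell)\int_0^\ell H^2-\Big(\int_0^\ell H\Big)^2<1,$$

*then $P>0$ on $(0,L]$.*

*Proof.* Otherwise $P$ has a first positive zero $x_2>x_1$. By (3.6), $|\eta|$ is non decreasing on $[0,x_2]$. By (3.7),

$$\theta(x_1+z)\le\sqrt\alpha\,|\eta(x_1+z)|+H(z)\sqrt{\gamma P(x_1)}+\int_0^z\big(H(z)-H(y)\big)|W(x_1+y)|\,dy.$$

The squared Hilbert–Schmidt norm of the last kernel on $\{0<y<z<\ell\}$ is $\ell\int H^2-(\int H)^2$. Taking norms in $L^2(x_1,x_2)$ and using the Cauchy–Schwarz inequality, we get

$$\|\theta\|^2\le\Theta\big(\|\eta\|^2+P(x_1)+\|W\|^2\big).$$

Integrating (3.6) now gives $P(x_2)\ge(1-\Theta)\big(\|\eta\|^2+P(x_1)+\|W\|^2\big)>0$, a contradiction. ∎

### 3.6. The proof of Theorem 3.1

Under (B), Proposition 3.7 and (3.6) give $P'\ge|W|^2$, so $P>0$ on $(0,L]$.

Under (C), apply Lemma 3.9 with $x_1=\alpha=\gamma=0$, $\ell=L$ and $H(z)=Bz$. Then $\Theta=B^2L^4/12<1$.

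Now assume (A). Where $\psi\le3/2$, Proposition 3.8 and (3.6) give

$$P'\ge|W|^2+2N|U|^2+\Big(1-\frac bN\Big)|\eta|^2\ge|W|^2+\sigma P,\qquad \sigma:=\sqrt{2(N-b)}.\tag{3.8}$$

Thus $P>0$ there for $x>0$, which settles the case $|\phi_b|\le3/2$. Otherwise define $x_1$ by $\psi(x_1)=3/2$. We verify the hypotheses of Lemma 3.9. By Proposition 3.8 and Lemma 2.2 c), we may take $\alpha=0.58$.

*Step 1: We may take $\gamma=5/2$.* By (3.8), $P(x)\ge\int_0^xe^{\int_y^x\sigma}|W(y)|^2dy$. The Cauchy–Schwarz inequality then gives

$$m^2\le cP,\qquad c(x)=\int_0^xe^{-\int_y^x\sigma}dy,\qquad c'=1-\sigma c.$$

We claim that $\sigma\ge E'/E$ for $\psi\le1/2$. Since $b$ is decreasing and $\varrho$ is non decreasing, (2.1) and Chebyshev's integral inequality give

$$\varrho(\psi)^2\le2\int_0^\psi\big(e^{-p}-b(\psi)\big)\varrho(p)\,dp\le2S\Big(\frac{1-e^{-\psi}}\psi-b(\psi)\Big).$$

The last factor is at most $\sigma^2$ provided $e^\psi b+(e^\psi-1)/\psi\le2$. This holds because the convex function

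$$e^\psi(1+2\psi)^{-3/2}+\frac{e^\psi-1}\psi$$

equals $2$ at $0$ and is less than $1.9$ at $1/2$. As $2S\le E^2$, the claim follows.

Consequently $c\le\psi/E$ for $\psi\le1/2$. At $\psi=1/2$ we have $E^2\ge2(\sqrt2-2+e^{-1/2})>1/25$, so $c<5/2$ there. For $1/2\le\psi\le3/2$, Lemma 2.2 c) gives $\sigma^2\ge0.8\,e^{-3/2}>4/25$. The equation for $c$ now yields $c(x_1)\le5/2$.

*Step 2: The choice of $\ell$ and $H$.* The function $(1+2\psi)^{-1/2}-e^{-\psi}$ first increases and then decreases. Indeed, its derivative has the sign of the concave function $\frac32\log(1+2\psi)-\psi$. Its values at $3/2$ and $6$ both exceed $1/4$. Hence $E'\ge1/4$ on $[x_1,L]$.

Also $E(x_1)^2\ge2e^{-3/2}>4/9$. Therefore

$$\psi(x_1+z)\ge\frac32+\frac{2z}3+\frac{z^2}8\ge\frac32\Big(1+\frac{2z}9\Big)^2.$$

The middle expression exceeds $6$ at $z=3.9$, so we take $\ell=3.9$. By Lemma 2.2 b), we may take

$$H(z)=\frac1{\sqrt3}\,\frac{2z}{9+2z}.$$

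*Conclusion.* Using $\log\frac{28}{15}=0.62415\ldots$, we find

$$\int_0^\ell H^2=\frac32\Big(\frac{13}{15}+\frac{13}{28}-2\log\frac{28}{15}\Big)<0.125,\qquad \int_0^\ell H=\frac{3\sqrt3}2\Big(\frac{13}{15}-\log\frac{28}{15}\Big)>0.63.$$

Thus $\Theta<0.58+6.4\times0.125-0.63^2<0.99$.

In all three cases $P>0$ on $(0,L]$ for every $\omega$, and Lemma 3.5 concludes the proof. ∎

### 3.7. The proof of Theorem 3.2

Since $E''=(N-b)E$ and $K_0(x,y)=\int_y^xb$, equation (3.5) can be written

$$W(x)=1+\int_0^x\frac{E''}EU+\int_0^x(K_0-K_s)(x,y)W(y)\,dy.\tag{3.9}$$

This equation involves only $E$ and $j$. We choose these first, and recover $n_e$ at the end.

*Step 1: A weak beam on a long interval.* Let $E$ be smooth and non decreasing on $[0,\infty)$, equal to $c_0x$ near $0$ for some $c_0>0$, and equal to $4$ for $x\ge8$. Take $j=\varepsilon\delta_1$ and $L=\varepsilon^{-3/2}$.

Multiply the solution of (3.9) by $c_0$, so that $W=E'$ when the last term is absent. Write that term as $\varepsilon\Sigma$, where

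$$\Sigma(x)=\int_0^xk_s(x,y)W(y)\,dy,\qquad k_s(x,y)=\big(1-e^{-sT_1(y,x)}\big)g_1(y,x).$$

Let $\Sigma_0$ be the same integral with $E'$ in place of $W$; it is bounded. The estimates below are locally uniform in $\operatorname{Re}s>0$.

As $E''/E$ is bounded and compactly supported, Grönwall's lemma gives $\|W-E'\|_\infty\le C\varepsilon\|\Sigma\|_\infty$, with $C$ independent of $L$. Moreover $\int_0^x|k_s|\,dy\le2\int_0^xy\,v_1^{-3}dy\le C\sqrt L$. Hence $\|\Sigma-\Sigma_0\|_\infty=O(\varepsilon^{1/4})$.

Integrating the identity $(EW-E'U)'=\varepsilon E\Sigma'$ gives, for $x\ge8$,

$$4W(x)=\varepsilon\Big(4\Sigma(x)-\int_0^8E'\Sigma\Big).$$

As $x\to\infty$, we have $\Sigma_0(x)\to\int_0^\infty Ev_1^{-3}=1$. Since $\varepsilon L\to\infty$, it follows that as $\varepsilon\to0$,

$$\frac{4U(L,s)}{\varepsilon L}\longrightarrow\Phi_E(s):=4-\iint_{y<x}k_s(x,y)E'(y)E'(x)\,dy\,dx.$$

*Step 2: A field with two steps.* Let $E$ approach the function equal to $1$ on $(0,15/2)$ and to $4$ beyond. In the limit $v_1(15/2)=4$, $T_1(0,15/2)=3$ and $g_1(0,15/2)=3/4$.

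The kernels $k_s$ converge uniformly on bounded sets and vanish on the diagonal, while $E'\rightharpoonup\delta_0+3\delta_{15/2}$. Hence

$$\Phi_E(s)\longrightarrow\frac74+\frac94e^{-3s}.$$

The limit vanishes at $s=\frac13(\log\frac97+i\pi)$. By Hurwitz's theorem we can fix first $E$, then $\varepsilon$, so that $U(L,\cdot)$ has an isolated zero with $\operatorname{Re}s>0$.

*Step 3: Construction of a sheath.* With $L$ fixed, we make three successive changes. Each perturbs the Volterra operator in (3.9) by an arbitrarily small amount in operator norm on $\mathscr C[0,L]$, locally uniformly in $s$. The zero therefore persists.

First, replace $E$ by $\delta+\int_0^x\chi(y/\delta^2)E'(y)\,dy$. Here $\chi$ is smooth, $0\le\chi\le1$, $\chi(y)=y$ near $0$, and $\chi=1$ on $[1,\infty)$. As $\delta\to0$, the change in $E$ tends to $0$ uniformly, and the change in $E''/E$ tends to $0$ in $L^1(x\,dx)$. This suffices because $|U(x)|\le x\|W\|_\infty$. We now have

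$$E(0)>0,\qquad E'\ge0,\qquad E'(0)=0,\qquad E''(0)>0.$$

Second, replace $\delta_1$ by a smooth probability density concentrated near $1$.

Third, add to $\mu$ the fast beam $MR\,\zeta(w/R)$, where $M>\|E''/E\|_\infty$, $0\le\zeta\in\mathscr C_c^\infty(1,2)$ and $\int\zeta(w)w^{-2}dw=1$. As $R\to\infty$, its contribution to $K_0-K_s$ is $O(1/R)$. Its contribution to $b$ tends uniformly to $M$, and its contribution to $n_i$ tends uniformly to infinity.

Finally set $\phi_b=-\psi(L)$ and define $n_e(-\psi(x))=n_i(x)-E'(x)$. For large $R$ this function is positive, and $n_e'(-\psi)=b+E''/E>0$. It extends to a law satisfying (1.3). Moreover,

$$n_e(0)=\int\mu,\qquad n_e'(0)=B+\frac{E''(0)}{E(0)}>B.$$

We have constructed a sheath, with $\lambda=1/L$, and Lemma 3.4 provides a growing mode. ∎

## 4. Non linear stability

We return to (1.1)–(1.2) and write $f=f^\infty+h$ and $\phi=\phi^\infty+U$. In the rescaled variables, a *mild solution* is a function $h\in\mathscr C(\mathbb R^+;L^1(Q))$ such that $W=\partial_xU=\mathcal E_{nl}(h)$ is admissible and

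$$h(t)=\mathcal T_W(t,0)h_0+\int_0^t\mathcal T_W(t,t')\,\mathcal JW(t')\,dt'.\tag{4.1}$$

This class contains the mild-strong solutions of [1].

**Theorem 4.1 (Non linear stability).** *Consider a sheath satisfying (A), (B) or (C), or more generally any sheath for which (3.1) holds. There are $\varepsilon_0,C,\kappa>0$ with the following properties.*

a) *Wellposedness. Every $h_0$ with $(1+v^2)h_0\in L^\infty(Q)$ gives a unique global mild solution.*

b) *Exponential decay. If moreover $\|h_0\|_{L^1(Q)}\le\varepsilon_0$, then for all $t\ge0$,*

$$\|f(t)-f^\infty\|_{L^1(Q)}+\|\partial_x\phi(t)-\partial_x\phi^\infty\|_{L^\infty}\le Ce^{-\kappa t}\|h_0\|_{L^1(Q)}.$$

**Remark 4.2.** Only the $L^1$ norm of $h_0$ has to be small. The perturbation may contain ions at rest and ions moving away from the wall. The support of $\mu$ may reach $v=0$.

### 4.1. The proof of wellposedness

Along the characteristics of $E-W$, the derivative of $f^\infty$ is $-W\partial_vf^\infty$. This is the chain rule when $\mu$ vanishes near $0$. In general its integrated form follows by approximating $\mu$ in $W^{1,1}$. So (4.1) says that $f$ is constant along characteristics, with data $f_0=f^\infty+h_0$ and (1.2).

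Let $K=\|(1+v^2)f_0\|_\infty+\|(1+v^2)\mu\|_\infty$. Let $\mathcal X$ be the set of continuous fields on $[0,t_1]\times[0,L]$ with $\|W(t)\|_{W^{1,\infty}}\le R$. It is complete for the uniform norm.

*Step 1: The fixed point map.* Given $W\in\mathcal X$, define $f\in\mathscr C([0,t_1];L^1(Q))$ by transport, and set $\mathcal F(W)=\mathcal E_{nl}(f-f^\infty)$.

If $t_1(R+\|E\|_\infty)\le1$, velocities change by at most $1$, so $(1+v^2)|f|\le3K$. By (3.3) and the Poisson equation, $\mathcal F(W)$ is then bounded in $W^{1,\infty}(0,L)$ by a constant depending only on $K$ and the sheath. We take this constant as $R$. Then $\mathcal F$ maps $\mathcal X$ into itself.

*Step 2: Contraction.* Let $W_1,W_2\in\mathcal X$ and $d=\|W_1-W_2\|_\infty$. Let $X_i(t;v)$ be the characteristic for $W_i$ starting from a fixed point $(t',x)$ with velocity $v$. For $t_1$ small in terms of $R$, Grönwall's lemma gives, for $\delta\ge0$,

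$$X_i(t;v+\delta)-X_i(t;v)\ge\tfrac12(t-t')\delta,\qquad |X_1(t;v)-X_2(t;v)|\le(t-t')^2d.$$

Consequently,

$$X_2(\cdot\,;v-2t_1d)\le X_1(\cdot\,;v)\le X_2(\cdot\,;v+2t_1d).$$

Fix $t$ and $x_*$. Let $I_i(t',x)$ be the set of $v$ for which $X_i$ stays in $(0,L)$ on $(t',t]$ and $X_i(t;v)>x_*$. By monotonicity in $v$, this set is the intersection of two half-lines. Their endpoints differ by at most $2t_1d$ between $i=1$ and $i=2$. So $|I_1\triangle I_2|\le4t_1d$.

The mass to the right of $x_*$ is

$$\int_{x_*}^L\!\int f_i(t)\,dv\,dx=\int_0^L\!\int_{I_i(0,x)}f_0\,dv\,dx+\int_0^t\!\int_{I_i(t',0)\cap\mathbb R^+}v\mu(v)\,dv\,dt'.$$

Hence $M(x_*)=\int_{x_*}^L\!\int(f_1-f_2)(t)\,dv\,dx$ satisfies $\|M\|_\infty\le CKt_1d$.

The difference $\tilde U$ of the two new potentials vanishes at $0$ and $L$ and solves $-\tilde U''+c\tilde U=-M'$, with $0\le c\le C(K)$. Testing with $\tilde U$ gives $\|\tilde U'\|_{L^2}\le\|M\|_{L^2}$. Integrating the equation then gives $\|\tilde U'\|_\infty\le C(K)\|M\|_\infty$. Thus $\mathcal F$ is a contraction for $t_1=t_1(K)$ small.

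*Step 3: Global existence and uniqueness.* By (4.1) and (3.3), $\|h(t)\|_{L^1}\le e^{Ct}\|h_0\|_{L^1}$. So $W$, and therefore $(1+v^2)f$, stay bounded on bounded time intervals, and the construction can be iterated. By the bounds of Step 1, the field of any mild solution belongs to $\mathcal X$ for short times. This gives uniqueness. ∎

### 4.2. Stability of the characteristics

**Lemma 4.3.** *As $\|W\|_\infty\to0$ among admissible fields,*

$$\sup_{t\ge t'}\big\|\big(\mathcal T_W(t,t')-\mathcal T(t-t')\big)\mathcal J\big\|_{\mathcal W\to L^1(Q)}\longrightarrow0.$$

*Proof.* By (3.2), only $t-t'\le T_*$ matters. The transport operators are contractions and $\mathcal J$ is compact. It therefore suffices to show that

$$\mathcal T_{W_n}(t_n,t_n')\varphi\to\mathcal T(\bar t)\varphi\quad\text{in }L^1(Q)$$

whenever $\varphi\in\mathscr C_c(Q)$, $\|W_n\|_\infty\to0$ and $t_n-t_n'\to\bar t\le T_*$.

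The characteristics converge uniformly by Grönwall's lemma, which uses only the Lipschitz constant of $E$.

For almost every $(x,v)$, the stationary backward characteristic either stays in $(0,L)$ during $[0,\bar t]$, or crosses the boundary transversally before time $\bar t$. Indeed, tangential contact is confined to at most two energy levels, and contact at the exact time $\bar t$ occurs on a null set.

So the functions converge almost everywhere. They are uniformly bounded and supported in a fixed bounded set, hence they converge in $L^1$. ∎

### 4.3. The continuation argument

By (3.1), we can choose $\kappa>0$ with $\|\mathcal G(t)\|\le Ce^{-2\kappa t}$. Consider a mild solution on an interval $[0,t_c]$ on which $\|h\|_{L^1}\le\delta$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\delta$, independently of the solution and of $t_c$.

By (3.3), $\|W(t)\|_{\mathcal W}\le2\|h(t)\|_{L^1}\le2\delta$. Since $n_e$ is $\mathscr C^1$,

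$$\|n_e(\phi^\infty+U)-n_e(\phi^\infty)-NU\|_{L^1}\le o(1)\|h\|_{L^1}.$$

The linear elliptic estimate then gives

$$\|W-\mathcal Eh\|_{\mathcal W}\le o(1)\|h\|_{L^1}.\tag{4.2}$$

Define

$$\tilde h(t)=\int_0^t\mathcal T(t-t')\,\mathcal JW(t')\,dt',\qquad Z=W-\mathcal E\tilde h,\qquad \mathcal M=\sup_{0\le t\le t_c}e^{\kappa t}\|h(t)\|_{L^1}.$$

For small $\delta$, (4.1), (3.2) and Lemma 4.3 give

$$\|h(t)-\tilde h(t)\|_{L^1}\le\mathbf 1_{t\le T_*}\|h_0\|_{L^1}+o(1)\int_{(t-T_*)_+}^t\|h(t')\|_{L^1}\,dt'.$$

Since $Z=(W-\mathcal Eh)+\mathcal E(h-\tilde h)$, this estimate and (4.2) yield

$$\|h(t)-\tilde h(t)\|_{L^1}+\|Z(t)\|_{\mathcal W}\le e^{-\kappa t}\big(C\|h_0\|_{L^1}+o(1)\mathcal M\big).$$

Because $W=\mathcal E\tilde h+Z$, the function $\tilde h$ solves **(LVP)** with source $\mathcal JZ$ and zero initial datum. Thus

$$\tilde h(t)=\int_0^t\mathcal G(t-t')\,\mathcal JZ(t')\,dt'.$$

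Combining the last two displays, we obtain $\mathcal M\le C_1\|h_0\|_{L^1}+o(1)\mathcal M$ for some constant $C_1\ge1$.

Fix $\delta$ so that this $o(1)$ is at most $1/2$, and set $\varepsilon_0=\delta/(4C_1)$. If $\|h_0\|_{L^1}\le\varepsilon_0$, then

$$\mathcal M\le2C_1\|h_0\|_{L^1}\le\delta/2.$$

By continuity, $\|h(t)\|_{L^1}$ never reaches $\delta$, so this bound holds for every $t_c$. The estimate on the field follows from (3.3). This proves Theorem 4.1. ∎

## References

[1] M. Badsi, *Linear and non linear stability for the kinetic plasma sheath on a bounded interval*, arXiv:2407.14079.

[2] M. Badsi, M. Campos Pinto, B. Després, *A minimization formulation of a bi-kinetic sheath*, Kinet. Relat. Models 9 (2016).

[3] M. Badsi, B. Grosse, *The plasma-wall dynamic: well-posedness*, arXiv:2607.11200.

[4] J. Bognár, *Indefinite Inner Product Spaces*, Springer, 1974.

[5] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

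[6] O. Glass, D. Han-Kwan, A. Moussa, *The Vlasov–Navier–Stokes system in a 2D pipe: existence and stability of regular equilibria*, Arch. Ration. Mech. Anal. 230 (2018).

[7] W. M. Goldman, *Complex Hyperbolic Geometry*, Oxford University Press, 1999.

[8] C. Kim, *Nonlinear asymptotic stability of inhomogeneous steady solutions to boundary problems of Vlasov–Poisson equation*, arXiv:2210.00677.

[9] O. Koshkarov, A. I. Smolyakov, I. D. Kaganovich, V. I. Ilgisonis, *Ion sound instability driven by ion beam*, arXiv:1412.1182.

[10] J. R. Pierce, *Limiting stable current in electron beams in the presence of ions*, J. Appl. Phys. 15 (1944).

[11] M. Suzuki, M. Takayama, *The kinetic and hydrodynamic Bohm criterions for plasma sheath formation*, arXiv:2106.15990.

[12] M. Suzuki, M. Takayama, K. Z. Zhang, *Nonlinear stability and instability of plasma boundary layers*, arXiv:2208.07326.
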